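# A short commutator proof of the Savin–Schrohe resolvent trace expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savin and Schrohe found the complete asymptotic expansion of $\operatorname{Tr}(R_gT_wA(H-\lambda)^{-K})$, where $A$ and $H$ are Shubin pseudodifferential operators and $R_gT_w$ quantizes an affine unitary map. We derive it from an Euler differential equation, which the trace satisfies because of two commutator identities. The proof needs no parameter-dependent symbol calculus, kernel computation or stationary phase, and it applies to every affine symplectic map. We also correct the original statement in the case without fixed points.

## 1. Introduction

### Known results

Let $\Psi^s_{\rm cl}$ denote the classical Shubin operators of order $s$ on $\mathbb R^n$, with matrix-valued symbols. For $w=q-ik\in\mathbb C^n$ put $T_wu(x)=e^{ikx-iqk/2}u(x-q)$. For $g\in \mathrm U(n)$ let $R_g$ be its metaplectic lift, so that $R_gT_wR_g^{-1}=T_{gw}$.

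Let $A\in\Psi^a_{\rm cl}$ and $H\in\Psi^h_{\rm cl}$ have integer orders, with $h>0$ and the principal symbol of $H$ scalar and positive. Write $\tau=-\lambda$. The main theorem of Savin and Schrohe [SS1, Theorem 3.2] says that, for $U=R_gT_w$ and $a-Kh<-2n$,

$$
\operatorname{Tr}\big(UA(H+\tau)^{-K}\big)\sim\sum_{j\ge0}c_j\,\tau^{(a+r-j)/h-K}+\sum_{j\ge0}(c_j'\log\tau+c_j'')\,\tau^{-j-K},
\tag{1}
$$

where $r=2\dim_{\mathbb C}\ker(1-g)$, and that $hc_0'$ is independent of $H$. This is an equivariant analogue of the expansion of Grubb and Seeley [GS1]. See [SS3] for the related zeta functions of the harmonic oscillator, and [Se] for recent work on resolvent traces in the Shubin class.

The proof is sketched in [SS1]. The only full proof I know is in [SS2, Section 3] and takes about twenty pages. It has five stages:

1. Diagonalize $g$ and sort its eigenvalues into five classes.
2. Use Mehler's formula to write the trace as an oscillatory integral.
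3. Expand the amplitude in the weakly parametric calculus of [GS1].
4. Split the integral into three regions and apply stationary phase on spheres.
5. Show that the unwanted oscillating terms cancel.

### The result

For an affine scalar function $\ell(x,\xi)$ on $\mathbb R^{2n}$ put $\hat\ell=\ell(x,-i\partial_x)$. Let $\chi(z)=Sz+b$ be an affine symplectic map of $\mathbb R^{2n}$. Let $U$ be a unitary operator on $L^2(\mathbb R^n)$ which preserves the Schwartz space $\mathscr S$ and satisfies

$$
\hat\ell\,U=U\,\widehat{\ell\circ\chi}\qquad\text{for all affine }\ell .
\tag{2}
$$

It acts componentwise on vector-valued functions. Put $r=\dim_{\mathbb R}\ker(1-S)$.

Every product of a metaplectic operator and a $T_w$ has these properties [dG, Chapter 7]. For $U=R_gT_w$, identifying $(x,\xi)$ with $x-i\xi$ gives $\chi(v)=g(v+w)$. Then $r$ is the number in (1), and $\chi$ has a fixed point exactly when $v\mapsto gv+w$ has one.

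**Theorem.** *Let $U$ be as above. Let $A\in\Psi^a_{\rm cl}$ and $H\in\Psi^h_{\rm cl}$, with real $a$ and $h>0$, and let the principal symbol of $H$ be Hermitian positive definite. Fix $0<\delta<\pi$ and an integer $K\ge1$ with $a-Kh<-2n$. All asymptotics below are uniform as $\tau\to\infty$ in $|\arg\tau|<\delta$.*

**(a)** *The operator $UA(H+\tau)^{-K}$ exists and is of trace class for large $\tau$ in this sector.*

**(b)** *Its trace $f(\tau)$ extends meromorphically to $\mathbb C$, and $f(\tau)=O(|\tau|^{-\varepsilon})$ for some $\varepsilon>0$.*

**(c)** *The expansion (1) holds.*

**(d)** *If $\chi$ has no fixed point, then $f(\tau)\sim\sum_{j\ge0}c_j''\tau^{-j-K}$. More precisely, there is a linear form $\ell_0$, depending only on $\chi$, such that with $\operatorname{ad}X=[\hat\ell_0,X]$,*

$$
c_j''=\binom{-K}{j}\operatorname{Tr}\big(U\operatorname{ad}^N(AH^j)\big)\qquad\text{for every }N\in\mathbb N_0,\ N>a+jh+2n .
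$$

*Thus $f(\tau)=O(|\tau|^{-\infty})$ exactly when these traces all vanish. They do vanish if $A$ and $H$ have polynomial symbols.*

**(e)** *The number $hc_0'$ is independent of $H$ and $K$. It is given by formula (10) below.*

Parts (a), (b), (c) and (e) contain the corresponding parts of [SS1, Theorem 3.2]. They also allow non-unitary $S$, including Jordan blocks, as well as real orders and non-scalar principal symbols.

### A correction

Part (d) of the theorem in [SS1, SS2] asserts that $f(\tau)=O(|\tau|^{-\infty})$ whenever there is no fixed point. **That assertion is false.**

Take $g=1$, $w\ne0$ and $H=\frac12(|x|^2-\Delta)$. Let $A$ be the orthogonal projection onto the ground state $\psi=\pi^{-n/4}e^{-|x|^2/2}$. It is smoothing, so it belongs to every $\Psi^a_{\rm cl}$. Then

$$
f(\tau)=\langle T_w\psi,\psi\rangle\,(n/2+\tau)^{-K}=e^{-|w|^2/4}\,(n/2+\tau)^{-K}.
$$

The integration by parts used in [SS2] improves the decay of the symbol in $(x,\xi)$, but it need not improve the decay in $\tau$. Our part (d) replaces the assertion by the exact expansion.

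### The method

We construct an operation on families of operators which acts on their traces as $h\tau\,d/d\tau$, and on the families themselves as a scalar modulo lower order terms. A polynomial in this operation therefore lowers the order as far as we like. This gives an Euler differential equation for the trace. Its characteristic roots give the first series in (1), its right-hand side gives the second, and resonances give the logarithms.

Lowering the order by commutators with coordinates and derivatives is the idea of Higson's proof of the meromorphic continuation of zeta functions [Hi], which builds on Guillemin [Gu]; see also [GB]. Products of resolvents like those in Section 4 also occur in that approach. What is new here is the twisted identity of Lemma 2, which replaces stationary phase, and its use in a differential equation for the resolvent trace itself.

## 2. Standard facts and a resolvent bound

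Let $\Psi^s$ be the Fréchet space of operators whose symbols satisfy $|\partial^\alpha p(z)|\le C_\alpha(1+|z|)^{s-|\alpha|}$ for $z=(x,\xi)$. The subspace $\Psi^s_{\rm cl}$ consists of those whose symbols have an expansion in homogeneous terms of degrees $s,s-1,\dots$. We use the following basic facts of the calculus without parameter [Sh, Chapter IV], [NR, Chapters 1–2].

**(S1)** Composition $\Psi^s\times\Psi^t\to\Psi^{s+t}$ is continuous. Products and adjoints of classical operators are classical, and the principal symbol respects both operations. An element of $\Psi^s_{\rm cl}$ with zero principal symbol lies in $\Psi^{s-1}_{\rm cl}$. The space $\Psi^{-\infty}$ consists of the operators with kernel in $\mathscr S(\mathbb R^{2n})$. It is dense in $\Psi^s$ for the topology of $\Psi^{s'}$ whenever $s'>s$.

**(S2)** The Shubin–Sobolev space $\mathcal H^t$, with norm $\|\cdot\|_t$, is the weighted $\ell^2$ space with weights $(1+|\alpha|)^{t/2}$ in the Hermite basis. So these spaces interpolate, the inclusions between them are compact, and $\mathcal H^t\hookrightarrow \mathcal H^0=L^2$ is of trace class for $t>2n$. The space $\Psi^s$ maps continuously into $\mathcal B(\mathcal H^t,\mathcal H^{t-s})$.

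**(S3)** Let $P\in\Psi^s$, $s>0$, be elliptic: its symbol has an inverse of size $O(|z|^{-s})$ for large $z$. Then $\|u\|_s\le C(\|Pu\|_0+\|u\|_0)$. If $P$ and $P^*$ are injective on $\mathscr S$, then $P$ has an inverse in $\Psi^{-s}$.

The next lemma is the usual resolvent estimate. It is the only operator estimate involving $\tau$ that we need.

**Lemma 1.** *There is $\tau_0\geq1$ such that $R(\tau)=(H+\tau)^{-1}$ exists and lies in $\Psi^{-h}$ for every $\tau$ in*

$$\Sigma=\{|\tau|>\tau_0,\ |\arg\tau|<\delta\}.$$

*For each $t$, as a function with values in $\mathcal B(\mathcal H^t,\mathcal H^{t+h})$, it is bounded and holomorphic on $\Sigma$ and extends meromorphically to $\mathbb C$.*

*Proof.* We may assume $\delta\ge\pi/2$. Choose $Q\in\Psi^{h/2}_{\rm cl}$ whose principal symbol is the positive square root of that of $H$. Put $P=Q^*Q$, so that $H-P\in\Psi^{h-1}$. For $u\in\mathscr S$ we have $0\le\langle Pu,u\rangle\le\|Pu\|_0\|u\|_0$. Hence, for $|\arg\tau|<\delta$,

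$$
\|(P+\tau)u\|_0^2\ge(1+\cos\delta)\big(\|Pu\|_0^2+|\tau|^2\|u\|_0^2\big).
$$

By (S2), $\|(H-P)u\|_0\le\varepsilon\|u\|_h+C_\varepsilon\|u\|_0$ for every $\varepsilon>0$. Together with (S3), this gives

$$
\|u\|_h+|\tau|\,\|u\|_0\le C\|(H+\tau)u\|_0
$$

for $|\tau|\ge\tau_0$, if $\tau_0$ is large. The same holds for $H^*$. By (S3), $R(\tau)\in\Psi^{-h}$, and the asserted bound holds for $t=0$. Since $R(\tau)$ commutes with the isomorphisms $(H+\tau_0)^k$, $k\in\mathbb Z$, the bound holds for $t\in h\mathbb Z$. It follows for all $t$ by interpolation.

Finally, $H+\tau=\big(1+(\tau-\tau_0)R(\tau_0)\big)(H+\tau_0)$, and $R(\tau_0)$ is compact on $\mathcal H^t$. The analytic Fredholm theorem gives the remaining claims. ∎

## 3. An identity for the twisted trace

Put $\phi(X)=\operatorname{Tr}(UX)$. By (S2), this is a continuous functional on $\Psi^s$ for $s<-2n$.

Let $\omega\big((x,\xi),(x',\xi')\big)=x\cdot\xi'-\xi\cdot x'$ be the symplectic form. For $v\in\mathbb R^{2n}$ define the derivation

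$$
\partial_vX=i\big[\widehat{\omega(v,\cdot)},X\big].
$$

It differentiates the symbol of $X$ in the direction $v$. Since $\omega$ is nondegenerate, the commutator with any $\hat\ell$ maps $\Psi^s$ continuously to $\Psi^{s-1}$, and maps $\Psi^s_{\rm cl}$ to $\Psi^{s-1}_{\rm cl}$.

If $\chi$ has a fixed point $z_0$, choose a basis $e_1,\dots,e_{2n}$ of $\mathbb R^{2n}$ whose first $r$ vectors span $\ker(1-S)$. Define affine coordinates $y_j$ by $z=z_0+\sum_j y_j(z)e_j$, and put

$$
Y_j=\hat y_j,\qquad \partial_j=\partial_{e_j},\qquad EX=\sum_{j=1}^{2n}Y_j\,\partial_jX .
$$

On principal symbols, $E$ acts as the Euler vector field $z\cdot\nabla$.

**Lemma 2.** *The following identities hold for all $X\in\Psi^s$ with $s<-2n$.*

(i) *If $\chi$ has no fixed point, then $\phi(X)=\phi([\hat\ell_0,X])$ for a suitable linear form $\ell_0$.*

(ii) *If $\chi$ has a fixed point, then $\phi(\mathcal DX)=0$, where*

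$$
\mathcal DX=EX+rX-\sum_{j>r}[\hat\ell_j,\partial_jX]
$$

*for suitable linear forms $\ell_{r+1},\dots,\ell_{2n}$.*

*The forms depend only on $\chi$ and the chosen coordinates.*

*Proof.* Both identities are continuous in $X\in\Psi^{s'}$ for $s<s'<-2n$. By (S1) we may therefore assume $X\in\Psi^{-\infty}$. Then $UX$ has its kernel in $\mathscr S(\mathbb R^{2n})$, so $\operatorname{Tr}(UX\hat\ell)=\operatorname{Tr}(\hat\ell UX)$. By (2),

$$
\phi([\hat\ell,X])=\phi\big((\hat\ell-\widehat{\ell\circ\chi})X\big)\qquad(X\in\Psi^{-\infty}).
\tag{3}
$$

(i) There is no fixed point exactly when $b\notin\operatorname{Ran}(1-S)$. Choose $\ell_0$ vanishing on this range with $\ell_0(b)=-1$. Then $\ell_0-\ell_0\circ\chi=1$, and (3) is the claim.

(ii) For linear $\ell$ we now have $(\ell-\ell\circ\chi)(z)=\ell\big((1-S)(z-z_0)\big)$.

For $j\le r$, the form $\ell=\omega(e_j,\cdot)$ vanishes on $\operatorname{Ran}(1-S)$, because $\omega(e_j,Sv)=\omega(Se_j,Sv)=\omega(e_j,v)$. Applying (3) to $Y_jX$ gives

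$$
0=\phi\big(\partial_j(Y_jX)\big)=\phi(Y_j\partial_jX+X).
$$

For $j>r$, the linear form $v\mapsto y_j(z_0+v)$ vanishes on $\ker(1-S)$, so it equals $\ell_j\circ(1-S)$ for some linear form $\ell_j$. Thus $\ell_j-\ell_j\circ\chi=y_j$. Applying (3) to $\partial_jX$ gives

$$
0=\phi\big(Y_j\partial_jX-[\hat\ell_j,\partial_jX]\big).
$$

Add these $2n$ identities. ∎

## 4. Euler's relation for products of resolvents

A *word of weight $s$* is a function of $\tau\in\Sigma$ of the form

$$
B_0RB_1R\cdots RB_k,\qquad k\ge0,\quad B_\nu\in\Psi^{s_\nu}_{\rm cl},\quad s=s_0+\dots+s_k-kh,
$$

where $R=R(\tau)$ and the $B_\nu$ do not depend on $\tau$. Let $\mathcal W^s$ be the linear span of these words. Then $\mathcal W^{s-1}\subset\mathcal W^s$ and $\mathcal W^s\mathcal W^t\subset\mathcal W^{s+t}$, and each element of $\mathcal W^s$ takes values in $\Psi^s$. By Lemma 1 and (S2),

$$
\text{if }s<-2n,\text{ every }W\in\mathcal W^s\text{ is bounded and holomorphic on }\Sigma\text{ in trace norm.}
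\tag{4}
$$

The Leibniz rule and the identity $[\hat\ell,R]=-R[\hat\ell,H]R$ show that

$$
[\hat\ell,\mathcal W^s]\subset\mathcal W^{s-1}\qquad\text{for every affine }\ell.
\tag{5}
$$

When $\chi$ has a fixed point, put

$$
\vartheta=h\tau\frac{d}{d\tau},\qquad \mathcal M=\mathcal D+\vartheta .
$$

**Lemma 3.** $(\mathcal M-s-r)\,\mathcal W^s\subset\mathcal W^{s-1}$.

*Proof.* By (5), the last sum in the definition of $\mathcal D$ lowers the weight by two. So it suffices to prove $(\Theta-s)\mathcal W^s\subset\mathcal W^{s-1}$ for $\Theta=E+\vartheta$.

For $V\in\mathcal W^s$ and $W\in\mathcal W^t$ we have

$$
\Theta(VW)=(\Theta V)W+V(\Theta W)+\sum_j[Y_j,V]\,\partial_jW ,
$$

and the last sum lies in $\mathcal W^{s+t-2}$ by (5). Hence it is enough to treat a single factor.

For $B\in\Psi^s_{\rm cl}$, Euler's relation for the principal symbol gives $(\Theta-s)B=EB-sB\in\Psi^{s-1}_{\rm cl}$.

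For $R$, which has weight $-h$, use $\partial_jR=-R(\partial_jH)R$, $\ \vartheta R=-h\tau R^2$ and $R=R(H+\tau)R$. They give

$$
(\Theta+h)R=-R\,(EH-hH)\,R-\sum_j[Y_j,R]\,(\partial_jH)\,R .
$$

The first term lies in $\mathcal W^{-h-1}$ by the previous case, and the sum lies in $\mathcal W^{-h-2}$ by (5). ∎

## 5. Proof of the theorem

Part (a) and the meromorphic continuation in (b) follow from Lemma 1 and (S2). The bound in (b) will follow from (c), since $K\ge1$ and $a+r-Kh<0$.

Put

$$
X(\tau)=\tau^KAR^K=A(1+H/\tau)^{-K},\qquad F(\tau)=\phi(X(\tau))=\tau^Kf(\tau).
$$

Fix positive integers $J$ and $N$ with $N>a+Jh+2n$.

**Step 1. Taylor's formula.** There is a polynomial $\rho$ with

$$
(1+t)^{-K}=\sum_{j<J}\binom{-K}{j}t^j+t^J\rho\big((1+t)^{-1}\big).
$$

Indeed, the Taylor remainder divided by $t^J$ is a rational function that is bounded at infinity and has no pole except at $-1$. Substitute $t=H/\tau$ and note that $(1+H/\tau)^{-1}=1-HR\in\mathcal W^0$. We obtain the exact identity

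$$
X=\sum_{j<J}\binom{-K}{j}\tau^{-j}AH^j+\tau^{-J}W,\qquad W=AH^J\rho(1-HR)\in\mathcal W^{a+Jh}.
\tag{6}
$$

The individual terms need not be of trace class. We will lower their weights by $N$ before taking traces.

**Step 2. The case without fixed points.** Since $X(\tau)\in\Psi^{a-Kh}$, Lemma 2(i) gives $F=\phi(\operatorname{ad}^NX)$. Insert (6) and use (5) and (4):

$$
F(\tau)=\sum_{j<J}\binom{-K}{j}\phi\big(\operatorname{ad}^N(AH^j)\big)\,\tau^{-j}+O(|\tau|^{-J}).
$$

By Lemma 2(i) again, $\phi(\operatorname{ad}^N(AH^j))$ is the same for all $N>a+jh+2n$. If $A$ and $H$ have polynomial symbols, then so has $AH^j$, and $\operatorname{ad}^N(AH^j)=0$ for large $N$. This proves (d). It also proves (c) and (e) in this case, with $c_j=c_j'=0$.

From now on, $\chi$ has a fixed point.

**Step 3. The differential equation.** Put

$$
p_s(t)=\prod_{\nu=0}^{N-1}(t-s-r+\nu).
$$

Applying Lemma 3 $N$ times gives $p_s(\mathcal M)\mathcal W^s\subset\mathcal W^{s-N}$. Moreover, $\mathcal M(\tau^{c}V)=\tau^{c}(\mathcal M+ch)V$ and $p_a(t-jh)=p_{a+jh}(t)$. So (6) yields

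$$
p_a(\mathcal M)X=\sum_{j<J}\binom{-K}{j}\tau^{-j}\,p_{a+jh}(\mathcal D)(AH^j)+\tau^{-J}\,p_{a+Jh}(\mathcal M)W .
\tag{7}
$$

Each power of $\tau$ on the right is now multiplied by an element of weight less than $-2n$.

The space $\tau^K\mathcal W^{a-Kh}$ contains $X$ and is preserved by $\mathcal M$. On this space, $\phi\circ\mathcal M=\vartheta\circ\phi$ by Lemma 2(ii) and (4). Therefore, applying $\phi$ to (7) and using (4), we get

$$
p_a(\vartheta)F=\sum_{j<J}b_j\tau^{-j}+O(|\tau|^{-J}),\qquad
b_j=\binom{-K}{j}\phi\big(p_{a+jh}(\mathcal D)(AH^j)\big).
\tag{8}
$$

The remainder is holomorphic, and its bound holds on all of $\Sigma$.

**Step 4. Solving the equation.** We have

$$
p_a(\vartheta)=h^N\prod_{\nu<N}\Big(\tau\frac{d}{d\tau}-\gamma_\nu\Big),\qquad \gamma_\nu=\frac{a+r-\nu}{h}.
$$

The $\gamma_\nu$ are distinct. So the solutions of the homogeneous equation on $\Sigma$ are the linear combinations of the powers $\tau^{\gamma_\nu}$.

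A solution of $p_a(\vartheta)u_j=\tau^{-j}$ is

$$
u_j=\frac{\tau^{-j}}{p_a(-jh)}\quad\text{if }p_a(-jh)\ne0,\qquad\quad
u_j=\frac{\tau^{-j}\log\tau}{h\,p_a'(-jh)}\quad\text{if }p_a(-jh)=0 .
$$

This follows from $p_a(\vartheta)\tau^\gamma=p_a(h\gamma)\tau^\gamma$ and its derivative with respect to $\gamma$.

To treat the remainder, choose $\beta\in(-J,1-J)$ different from all the $\gamma_\nu$. Let $u$ be holomorphic and $O(|\tau|^\beta)$ on $\Sigma$, and let $\gamma\ne\beta$ be real. Define

$$
v(\tau)=\tau^\gamma\int_{\tau_*}^\tau\zeta^{-\gamma-1}u(\zeta)\,d\zeta,\qquad
\tau_*=\begin{cases}\tau_0&\text{if }\gamma<\beta,\\ +\infty&\text{if }\gamma>\beta.\end{cases}
$$

Then $v$ is holomorphic and $\tau v'-\gamma v=u$. Integrating along the real axis to $|\tau|$ and then along a circular arc shows that $v=O(|\tau|^\beta)$ on $\Sigma$. Doing this once for each $\gamma_\nu$, we write the remainder in (8) as $p_a(\vartheta)v$ with $v=O(|\tau|^\beta)$.

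It follows that $F-\sum_j b_ju_j-v$ solves the homogeneous equation. Hence there are constants $C_\nu$ with

$$
F(\tau)=\sum_{\nu<N}C_\nu\,\tau^{(a+r-\nu)/h}+\sum_{j<J}b_ju_j(\tau)+O(|\tau|^\beta).
\tag{9}
$$

After equal powers are collected, the coefficients of the terms with exponent greater than $\beta$ are uniquely determined by $F$. So the expansions (9) for different $J$ and $N$ are consistent. Since $J$ is arbitrary, division by $\tau^K$ proves (c).

**Step 5. The coefficient $c_0'$.** In (9), the term $\tau^0\log\tau$ can only come from $b_0u_0$. Since $N>a+r$, we have $p_a(0)=0$ exactly when $a+r\in\mathbb N_0$. Thus, for all sufficiently large $N$,

$$
h\,c_0'=\begin{cases}\dfrac{\operatorname{Tr}\big(U\,p_a(\mathcal D)A\big)}{p_a'(0)}&\text{if }a+r\in\mathbb N_0,\\[2mm] 0&\text{otherwise.}\end{cases}
\tag{10}
$$

Neither $H$ nor $K$ occurs on the right. This proves (e) and completes the proof. ∎

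## 6. Remarks

**The logarithmic coefficients.** Denote the right side of (10) by $\operatorname{res}_U(A)$. Since $p_a'(-jh)=p_{a+jh}'(0)$, formulas (8) and (9) give all the logarithmic coefficients:

$$
h\,c_j'=\binom{-K}{j}\operatorname{res}_U(AH^j).
$$

**Locality.** Change $A$ and $H$ by classical operators of orders $a-N$ and $h-N$, with $N$ as in Section 5. In (6), each $AH^j$ changes by a trace class operator. By the resolvent identity and Lemma 1, $W$ changes by a family that is bounded in trace norm. So $F$ changes by a polynomial in $\tau^{-1}$ plus $O(|\tau|^{-J})$. Consequently each $c_j'$, and each $c_j$ whose power of $\tau$ does not also occur in the second series of (1), depends on only finitely many homogeneous components of the symbols of $A$ and $H$. The remaining $c_j$ can be absorbed into the second series.

**Zeta functions and heat traces.** Savin and Schrohe deduce their zeta and heat expansions from the resolvent expansion by the general results of [GS2]. The correction to (d) does not affect their conclusion that $\zeta(z)=\operatorname{Tr}(UAH^{-z})$ has no poles when $\chi$ has no fixed point. The terms $c_j''\tau^{-j-K}$ correspond to simple poles of $\Gamma(z)\zeta(z)$ at $z=-j$, and these disappear on division by $\Gamma(z)$.
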